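# Take the last exit: a short proof of the excess-flow theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan, Kortelainen, Cáceres, Williams and Tomescu proved that a path carries weight at least $w>0$ in every decomposition of an acyclic flow if and only if its excess flow is at least $w$. Their proof starts from a decomposition and repeatedly exchanges pieces of its paths. We show that no exchanges are needed. The textbook procedure for decomposing a flow produces an extremal decomposition directly if it follows one rule: leave the given path by its last available exit. The proof is self-contained and holds for arbitrary real flows.

## 1. The theorem

Let $G$ be a finite directed acyclic graph. Parallel edges and several sources and sinks are allowed. A *flow* $f$ assigns a nonnegative real number to each edge, so that inflow equals outflow at every vertex other than the sources and sinks. For a set $X$ of edges, write $f(X)=\sum_{e\in X}f(e)$.

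All paths have at least one edge. A *route* is a path from a source to a sink. A *decomposition* of $f$ is a set of positively weighted routes such that the routes through each edge $e$ have total weight $f(e)$.

Fix a path $P$ with edges $e_1,\dots,e_k$. The *weight of $P$* in a decomposition is the total weight of the routes containing $P$. The path is *$w$-safe* if its weight is at least $w$ in every decomposition.

An *exit* is an edge that is not in $P$ and whose tail is an internal vertex of $P$. Let $X$ be the set of exits. The *excess flow* of $P$ is
$$f_P=f(e_1)-f(X).$$

**Theorem** (Khan et al. [1, Theorem 1]). *For $w>0$, the path $P$ is $w$-safe if and only if $f_P\ge w$.*

The excess is also written in [1] as $f(e_k)-f(Y)$, where $Y$ is the set of edges outside $P$ that enter its internal vertices. The two expressions agree, since summing conservation over those vertices gives $f(e_1)+f(Y)=f(e_k)+f(X)$.

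## 2. Previous work and what is new

Zheng, Ma and Kingsford [3] solved a more general problem, AND-Quant, by a maximum-flow computation on a transformed graph. Their result gives a global test for safety.

The local criterion above is due to Khan et al. [1], with journal version [2]. Sufficiency is a direct count. For necessity, the proof in [1] takes an existing decomposition and finds a route that joins $P$ midway and then exits. It exchanges tails between that route and one containing $P$, and repeats.

The theorem is quoted and used in [4, 5, 6]. Sena et al. [7] extend the excess-flow criterion to walks in graphs with cycles. The exchange argument in the arXiv version of [1] is the simplest earlier proof known to me, and Section 5 compares against that text.

**The new contribution is the proof of necessity.** It adds one selection rule to the classical path-peeling procedure [8, 9] and never revises a route once it is chosen. The count for sufficiency is that of [1]. Both the count and the peeling procedure are included below, so the proof relies on no cited result.

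## 3. The proof

**Peeling (classical).** Call an edge *positive* if it carries positive flow. By conservation and acyclicity, any path of positive edges extends backwards and forwards, along positive edges, to a route. To *peel* the path, record such a route with weight equal to the smallest flow on its edges, and subtract this weight along the route. What remains is a flow with fewer positive edges. So repeated peeling, with any choices, ends with the zero flow, and the recorded routes form a decomposition.

**Proof of the theorem.** Put $c=\max(f_P,0)$. We show that the minimum weight of $P$ over all decompositions is $c$. This suffices, because for $w>0$ the conditions $c\ge w$ and $f_P\ge w$ are equivalent.

*Every decomposition gives $P$ weight at least $c$.* The routes through $e_1$ have total weight $f(e_1)$. Those among them that do not contain $P$ use an exit, so they have total weight at most $f(X)$. The weight of $P$ is therefore at least $f_P$, and it is also nonnegative.

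*Some decomposition gives $P$ weight at most $c$.* Let $g$ denote the remaining flow, initially $f$, and peel by the following rule.

> While every edge of $P$ carries more than $c$, peel the path that follows $P$ from its start and takes the **last** positive exit.

Here exits are ordered by the position of their tails on $P$, with ties broken arbitrarily.

The invariant is $g(e_1)-g(X)=f_P$. It guarantees that a positive exit exists, since $g(e_1)>c\ge f_P$. The peeled route uses exactly one exit, because the tails of all positive exits lie on the stretch of $P$ that it follows, and a route visits no vertex twice. Thus the route does not contain $P$, and it lowers $g(e_1)$ and $g(X)$ equally, which preserves the invariant.

When the rule stops, some edge of $P$ carries at most $c$. Finish peeling arbitrarily. Every recorded route containing $P$ comes from this last stage and uses that edge, so these routes have total weight at most $c$. ∎

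## 4. An example and a by-product

**Why the last exit?** Take four vertices $s,a,b,t$ and the following edges:

- $e_1$ from $s$ to $a$, with flow $2$;
- $e_2$ and $x$ from $a$ to $b$, each with flow $1$;
- $e_3$ and $y$ from $b$ to $t$, each with flow $1$.

The path $P=e_1e_2e_3$ has exits $x$ and $y$, so $f_P=0$.

If we took the first exit, we might peel the route $e_1xy$. This spends both exits on a single unit of flow from $e_1$ and forces the other unit along $P$. Our rule instead peels $e_1e_2y$ and leaves $e_1xe_3$, so $P$ gets weight $0$.

Because the proof is a run of the ordinary decomposition procedure, it inherits that procedure's guarantees.

**Corollary.** *Let $G$ have $n$ vertices and $m$ edges. For every path $P$, a decomposition with at most $m$ routes in which $P$ has weight exactly $\max(f_P,0)$ can be found in $O(mn)$ operations. If $f$ is integral, so are the weights. In particular, for integral flows the theorem also holds when only integer weights are allowed.*

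*Proof.* Each peeling empties an edge, so there are at most $m$ peelings. Keep doubly linked lists of the positive incoming and outgoing edges at each vertex. One scan of $P$ tests the condition of the rule and finds a last positive exit, inspecting at most two list entries per vertex. Extending to a route and updating the flow and the lists take $O(n)$ further operations. The weights arise from the values of $f$ by subtraction and taking minima, which preserve integrality. ∎

## 5. Comparison with the exchange proof

The proof in [1] needs a decomposition to start from, so it already rests on the classical peeling argument. It then has three further steps.

1. **Find a route to exchange with.** A counting argument must show that, whenever $P$ has weight greater than $c$, some route joins $P$ midway and then exits. Routes may leave $P$ and return, so the count has to be over separate visits to $P$. In the example above, the decomposition $\{e_1e_2e_3,\ e_1xy\}$ gives $P$ weight $1>c$, although every route begins with $e_1$.

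2. **Exchange.** Equal weights are split off this route and a route containing $P$, and their tails are swapped. The result must be checked to be a decomposition in which $P$ has smaller weight.

3. **Show that the value $c$ is reached.** With real weights, a strict decrease at each step does not by itself imply this. The point is left implicit in [1]. It can be settled by a separate termination argument, or by using compactness to start from a minimizing decomposition.

The proof in Section 3 has none of these steps. Beyond the peeling argument that both proofs need, it uses one observation: a route that follows $P$ to its last positive exit uses no other exit, so removing it leaves the excess unchanged. The same argument covers positive, zero and negative excess without a case distinction.
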